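\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\epsi}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\ipr}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{borell}{Borell's Lemma}

\begin{document}
\title{Large antipodal and norm-equilateral sets in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve both bounds on the number of equidistant points that a differentiable or strictly convex norm on $\R^n$ can admit.
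There is a uniformly convex $C^\infty$ norm with $2^{n-1}+2$ such points for each $n\geq4$, and a $C^\infty$ norm with $2^{n-1}+4$ for each $n\geq 5$.
In the other direction, no differentiable or strictly convex norm admits more than $(1-n^{-1/2-o(1)})2^n$.
This bound also holds for acute sets, where it improves the recent bound $(1-c/(n\log n))2^n$ of Gerencs\'er and Harangi.
It follows from a rigidity theorem for antipodal sets of nearly $2^n$ points.
\end{abstract}

\maketitle

\section{Preliminaries}
We write $\ipr{\cdot}{\cdot}$ and $\abs{\cdot}$ for the Euclidean inner product and norm of $\R^n$, and identify linear functionals with vectors.
The cardinality of a finite set $S$ is $\abs{S}$.
Sums and differences of sets are Minkowski sums and differences, and logarithms are natural.
Convex sets are \emph{non-overlapping} if their interiors are pairwise disjoint.
The trace norm of a matrix, that is, the sum of its singular values, is $\norm{\cdot}_1$; thus $\norm{uv^T}_1=\abs{u}\abs{v}$.

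Throughout, $X^n=(\R^n,\norm{\cdot})$ is a normed space with unit ball $B$.
A norm is called \emph{differentiable} or $C^\infty$ if it is so away from the origin $o$.
It is \emph{strictly convex} if the boundary of $B$ contains no segment, and \emph{uniformly convex} if $\norm{\cdot}-\epsi\abs{\cdot}$ is a norm for some $\epsi>0$.
A \emph{facet} of $B$ is a face of dimension $n-1$.

A finite set $S$ is \emph{antipodal} if for any distinct $x,y\in S$ some linear functional, not constant on $S$, attains its maximum over $S$ at $x$ and its minimum at $y$.
It is \emph{strictly antipodal} if the functional can always be chosen to attain these values nowhere else on $S$.
By the theorem of Danzer and Gr\"unbaum \cite{DG}, an antipodal set of affine dimension $d$ has at most $2^d$ points.

From convex geometry \cite{Schneider} we use the Brunn--Minkowski inequality, and the inclusion $-K\subseteq nK$ for a convex body $K\subset\R^n$ with centroid $o$.
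We also need the following result \cite{Borell}.

\begin{borell}
Let $\nu$ be the uniform probability measure on a convex body, and let $A=-A$ be a convex set with $\nu(A)\geq 3/4$.
Then $\nu(\R^n\setminus tA)\leq 3^{-t/2}$ for all $t\geq1$.
\end{borell}

\section{Introduction}
A subset of $X^n$ is \emph{equilateral} if all distances between its distinct points are equal, and $e(X^n)$ denotes the maximum size of such a set.
Equilateral sets are antipodal, so $e(X^n)\leq2^n$, and equality holds only if $B$ is an affine cube (Petty \cite{Petty}, Soltan \cite{Soltan}).
It is natural to ask how much is lost when the norm is differentiable or strictly convex.
In dimension three the answer is known.
The maximum is $5$ for strictly convex norms (Gr\"unbaum \cite{Grunbaum}; see also \cite{Petty, LM}).
It is $6$ for differentiable norms, as Sch\"urmann and Swanepoel \cite{SS} showed in disproving a conjecture of Lawlor and Morgan \cite{LM}.

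In higher dimensions the best lower bound for both classes of norms has come from \emph{acute sets}, in which any three points span an acute triangle.
These sets are strictly antipodal.
After work of Erd\H{o}s and F\"uredi \cite{EF}, Zakharov \cite{Zakharov} and others, Gerencs\'er and Harangi \cite{GH1} found acute sets of $2^{n-1}+1$ points in $\R^n$.
For $n\leq3$ no strictly antipodal set is larger (see also the discussion in \cite{MMNST}).
Our first theorem shows that this fails in every higher dimension.

\begin{theorem}\label{thm1}
For each $n\geq4$ there is a uniformly convex $C^\infty$ norm on $\R^n$ with an equilateral set of $2^{n-1}+2$ points.
For each $n\geq5$ there is a $C^\infty$ norm on $\R^n$ with an equilateral set of $2^{n-1}+4$ points.
\end{theorem}

The construction is given in Section~\ref{constructionsection}.

As far as we know, the upper bound $2^n-1$ has not been improved for either class of norms in any dimension $n\geq4$; for strictly convex norms the problem is pointed out in \cite[Section~3]{Survey}.
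For the special case of acute sets, Gerencs\'er and Harangi \cite{GH2} have just proved the bound $(1-c/(n\log(n+1)))2^n$.
Their proof uses Euclidean angles in an essential way.
We obtain a stronger bound that holds for both classes of norms.
Put
\[ \epsi_n:=n^{-1/2}\exp\bigl(-2\sqrt{\log n}\,\bigr)=n^{-1/2-o(1)}.\]

\begin{theorem}\label{thm2}
If $n$ is sufficiently large and the norm of $X^n$ is differentiable or strictly convex, then $e(X^n)<(1-\epsi_n)2^n$.
\end{theorem}

The three-dimensional bound in \cite{SS} rests on the fact that seven equilateral points force $B$ to have flat faces in the position of those of a cube.
Theorem~\ref{thm2} is deduced from a high-dimensional analogue.

\begin{theorem}\label{thm3}
Let $S\subset X^n$ be equilateral at distance $1$, with $\abs{S}\geq(1-\epsi_n)2^n$.
Then $B$ has at least $(1-o(1))n$ pairs $\pm F$ of opposite facets with the following property: there are disjoint sets $S_+,S_-\subset S$, each of size $(\frac12-o(1))\abs{S}$, such that $S_+-S_-\subseteq F$.
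The terms $o(1)$ depend only on $n$.
\end{theorem}

We expect the maximum of $e(X^n)$ over either class of norms to be $(\frac12+o(1))2^n$.
We do not prove this, nor a bound $(1-c)2^n$ with a constant $c>0$, which remains open even for acute sets \cite{GH2}.
The factor $n^{-1/2}$ in $\epsi_n$ comes from the estimate of the error terms in Proposition~\ref{short}.

Section~\ref{applications} gives applications to antipodal sets and touching numbers.
The main work is done in Section~\ref{antipodalsection}, and Theorems~\ref{thm2} and \ref{thm3} are derived in Section~\ref{lastsection}.

\section{Smooth norms with many equilateral points}\label{constructionsection}
\subsection{Two lemmas}
The first lemma is a form of the usual smoothing argument (compare \cite{LM, SS}).

\begin{lemma}\label{smoothing}
Let $S\subset\R^n$ be finite, and let $\mathcal F=-\mathcal F$ be a finite set of linear functionals.
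Suppose that at each nonzero point of $S-S$, exactly one member of $\mathcal F$ equals $1$ and all others are less than $1$.
Then $S$ is equilateral in some $C^\infty$ norm.
If each $f\in\mathcal F$ equals $1$ at exactly one point $v_f$ of $S-S$, the norm can be taken uniformly convex.
\end{lemma}
\begin{proof}
Choose $\gamma\in(0,1)$ larger than all values less than $1$ that members of $\mathcal F$ take on $S-S$.
Let $\psi$ be a convex $C^\infty$ function that vanishes on $(-\infty,\gamma]$ and has $\psi(1)=1$.
For the first statement, add to $\mathcal F$ small positive and negative multiples of the coordinate functionals, and put $\Psi(z)=\sum_{f}\psi(f(z))$.
For the second, put
\[\Psi(z)=\epsi\abs{z}^2+\sum_f(1-\epsi\abs{v_f}^2)\psi(f(z))\]
with $\epsi>0$ small.
In both cases $\Psi$ is even, convex and $C^\infty$, tends to infinity, vanishes at $o$, and equals $1$ on $(S-S)\setminus\{o\}$.
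Its radial derivative is positive where $\Psi=1$, so $\{\Psi\leq1\}$ is the unit ball of a $C^\infty$ norm.
In the second case the Hessian of $\Psi$ is positive definite, so the unit sphere has positive curvature and the norm is uniformly convex.
\end{proof}

By a \emph{system} we mean one or two finite subsets of $\R^{m+1}$.
A \emph{pair} of the system is an ordered pair of points from the same set.
A functional $F$ \emph{isolates} the pair $(p,q)$ if $F(p-q)>F(p'-q')$ for every other pair $(p',q')$ of the system.
For a single set this says that $p$ is the only maximum point of $F$ and $q$ the only minimum point.
The condition is stable under small changes of $F$ and of the points.

Denote the coordinates of $\R^{m+1}$ by $\xi_1,\dots,\xi_m,u$, and put
\[V_0=\{0,1\}^m\times\{0\},\qquad \Omega=(0,1)^m\times\R.\]
For $y\in V_0$ let $G_y=\sum_i(1-2y_i)\xi_i$.
On $[0,1]^m\times\R$ this functional is minimal exactly on the vertical line through $y$.
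The next lemma adapts the method of \cite{GH1}, in which the vertices of a cube are lifted one at a time.

\begin{lemma}\label{lifting}
Consider a system of subsets of $V_0\cup\Omega$.
Suppose that every pair of distinct points, at least one of which is in $\Omega$, can be isolated.
Then the points can be moved so that every pair of distinct points can be isolated.
\end{lemma}
\begin{proof}
Let $T$ be one of the sets and let $x\in T\cap V_0$.
Replace $x$ by the point $x'\in\Omega$ with $\xi_i(x')=\abs{x_i-\beta^2}$ and $u(x')=\beta$, where $\beta>0$ is small.
Pairs that were isolated remain so.
Let $y\in T\cap V_0$ be another point, and choose $i$ with $x_i\neq y_i$.
By symmetry assume that $x_i=1$.
The functional $F=\xi_i+2\beta u$ has $F(x')=1+\beta^2$ and $F(y)=0$, and for small $\beta$ its values at all other points of the system are in $[0,1]$.
Adding a small positive multiple of $G_y$ to $F$ therefore isolates $(x',y)$.
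The hypothesis now holds with one point fewer in $V_0$, and we finish by induction.
\end{proof}

\subsection{The uniformly convex norm}\label{gadget}
Let $m\geq3$, let $\one=(1,\dots,1)\in\R^m$, and let $\tau>0$ be sufficiently small in terms of $m$.
Let $V$ be $V_0$ without the two points $o$ and $(\one,0)$.
We replace each of these two points by two new ones:
\begin{gather*}
a_+=(\tau,2\tau,\dots,m\tau,\,1+\tfrac32\tau),\qquad
a_-=(m\tau,\dots,2\tau,\tau,\,-1-\tfrac32\tau),\\
b_+=(\one,1),\qquad b_-=(\one,-1).
\end{gather*}
The set $T=V\cup\{a_+,a_-,b_+,b_-\}$ has $2^m+2$ points.
The reflection $\iota(\xi_1,\dots,\xi_m,u)=(\xi_m,\dots,\xi_1,-u)$ preserves $V$, and interchanges $a_+$ with $a_-$ and $b_+$ with $b_-$.

We claim that every pair of distinct points of $T$, not both in $V$, can be isolated.
Up to order and $\iota$, these are the pairs in the table below.
There $y\in V$, and $i,j$ are indices with $y_i=1$, $y_j=0$ and $\abs{i-j}=1$.
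\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l}
 &\text{pair}&\text{functional }F&\text{parameter}\\ \hline
1&(a_+,y)& t(\xi_j+u)-\xi_i & 1-\frac1{4m}\leq t\leq 1-\frac1{8m}\\
2&(b_+,y)& \xi_j+tu-\frac t2\xi_i & 0<t\leq\tau/2\\
3&(b_\pm,a_+)& \xi_1+\sum_k\xi_k\pm tu & 0<t\leq\tau/2\\
4&(a_+,a_-)& u & \\
5&(b_+,b_-)& u+\frac78(\xi_1-\xi_m) &
\end{array}
\]

In row~1 we have $F(V)\subseteq[-1,t]$, $F(y)=F(b_-)=-1$, $F(b_+)=2t-1$ and $F(a_-)=-t+O(\tau)$, while
\[F(a_+)=t+\tau\bigl(t(j+\tfrac32)-i\bigr)\geq t+\tau\bigl(\tfrac12-(1-t)(i+\tfrac12)\bigr)>t.\]
In row~2 we have $F(V)\subseteq[-t/2,1]$, $F(y)=-t/2$ and $F(b_+)=1+t/2$.
Also $F(b_-)=1-3t/2$, and $\tau/2-O(\tau^2)\leq F(a_\pm)\leq O(\tau)$.
So in both rows the first point is the only maximum point, and $y$ is a minimum point.
Adding any sufficiently small positive multiple of $G_y$ isolates the pair.

In row~3 we have $F(V)\subseteq[1,m]$, $F(b_\pm)=m+1+t$ and $F(b_\mp)=m+1-t$.
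Both $F(a_+)$ and $F(a_-)$ are $O(\tau)$, and
\[F(a_-)-F(a_+)\geq(m-1)\tau-2t(1+\tfrac32\tau)>0.\]
Row~4 is clear.
In row~5 we have $F(V)\subseteq[-\frac78,\frac78]$, $F(b_\pm)=\pm1$, and
\[F(a_+)=-F(a_-)=1+\tau\bigl(\tfrac32-\tfrac78(m-1)\bigr)\in(0,1),\]
because $m\geq3$.
This proves the claim.

Now move $b_\pm$ slightly into $\Omega$ and apply Lemma~\ref{lifting}.
We obtain a strictly antipodal set of $2^m+2$ points in $\R^{m+1}$.
Lemma~\ref{smoothing}, applied to the suitably scaled isolating functionals, gives the first part of Theorem~\ref{thm1}.

\subsection{Two layers}
For the second part we follow the three-dimensional example of \cite{SS}, and place two slightly different copies of a set in parallel hyperplanes.
Return to the set $T$ of Section~\ref{gadget}, before any points were moved.
Define $d\colon T\to\R^{m+1}$ by $d=o$ on $V$ and
\[ d(a_\pm)=\alpha\Bigl(\pm\one,\frac1{6m-1}\Bigr),\qquad d(b_\pm)=\Bigl(\mp\frac{\tau}{4(m+1)}\one,\,1\Bigr),\]
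where $\alpha>0$ is small compared with $\tau$.

We claim that for each pair $(p,q)$ of distinct points, not both in $V$, the number $F(d(p)-d(q))$ takes both signs as $F$ ranges over the functionals isolating $(p,q)$.
Since $d\circ\iota=-\iota\circ d$, it suffices to look at the table.
In rows~1, 2 and 3 this number is
\[ \alpha\Bigl(\frac{6m}{6m-1}\,t-1\Bigr),\qquad t-\frac{(1-t/2)\tau}{4(m+1)},\qquad \pm\Bigl(t-\frac\tau4\Bigr)+O(\alpha),\]
respectively.
Each expression takes both signs in the given range of $t$, and a small multiple of $G_y$ does not affect this.
In rows~4 and 5 the number is $0$, although $d(p)\neq d(q)$.
A small change of $F$ then gives either sign.

Move $b_\pm$ into $\Omega$ by so little that the claim stays true, keeping the vectors $d(p)$.
Let $T'=\{p+\zeta d(p):p\in T\}$ with $\zeta>0$ small, and consider the system formed by $T$ and $T'$.
Suppose that $F$ is one of the finitely many functionals chosen to isolate $(p,q)$ in $T$ alone.
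If $F(d(p)-d(q))<0$, it isolates $(p,q)$ in the system.
If $F(d(p)-d(q))>0$, it isolates the corresponding pair of $T'$.
By Lemma~\ref{lifting} we may thus move the points so that all pairs of distinct points of the system can be isolated.

Let $S=(T\times\{0\})\cup(T'\times\{1\})\subset\R^{m+2}$, a set of $2^{m+1}+4$ points.
If $F$ isolates a pair $(p,q)$ of one layer, then the values of $F$ on the other layer span a shorter interval.
Adding a multiple of the last coordinate puts that interval strictly between $F(q)$ and $F(p)$.
The resulting functional is maximal on $S-S$ only at $(p-q,0)$, and we scale it to equal $1$ there.
These functionals, together with the last coordinate and its negative, satisfy the first hypothesis of Lemma~\ref{smoothing}.
This completes the proof of Theorem~\ref{thm1}.
\qed

\section{Applications of Theorems~\ref{thm1} and \ref{thm2}}\label{applications}
\subsection{Strictly antipodal and acute sets}
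An equilateral set of a strictly convex norm is strictly antipodal.
Conversely, by Lemma~\ref{smoothing} a strictly antipodal set is equilateral in some uniformly convex norm.

\begin{corollary}
For $n\geq4$ there are strictly antipodal sets of $2^{n-1}+2$ points in $\R^n$; in particular there is one of ten points in $\R^4$.
For large $n$, every strictly antipodal set in $\R^n$, and so every acute set, has fewer than $(1-\epsi_n)2^n$ points.
\end{corollary}

We do not claim that the sets of Section~\ref{gadget} can be made acute.

\subsection{Touching numbers}
The \emph{touching number} $t(C)$ of a convex body $C\subset\R^n$ is the maximum size of a family of non-overlapping, pairwise intersecting translates of $C$.
It equals $e(X^n)$ for the norm with unit ball $C-C$ (see \cite{SS}).
If $C$ is smooth or strictly convex, then so is $C-C$.

\begin{corollary}
For $n\geq5$ some convex body $C\subset\R^n$ with $C^\infty$ boundary has $t(C)\geq2^{n-1}+4$.
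For large $n$, every smooth or strictly convex body $C\subset\R^n$ has $t(C)<(1-\epsi_n)2^n$.
\end{corollary}

\section{Antipodal sets of almost maximum size}\label{antipodalsection}
In this section $n$ is large, and $S\subset\R^n$ is an antipodal set of $N\geq(1-\epsi_n)2^n$ points.
For distinct $x,y\in S$ fix any functional $f_{xy}$ that is maximal on $S$ at $x$ and minimal at $y$, scaled so that $\ipr{f_{xy}}{x-y}=1$.
All terms $O(\cdot)$ and $o(\cdot)$ are bounded in terms of $n$ alone.

\begin{theorem}\label{rigid}
Among the functionals $f_{xy}$ there are at least $(1-o(1))n$ pairwise non-parallel ones, each of which attains its maximum over $S$ at $(\frac12-o(1))N$ points and its minimum at $(\frac12-o(1))N$ points.
\end{theorem}

As in \cite{DG} and \cite{GH2}, the starting point is the packing of $2\conv S$ by translates of $\conv S$.
Lemma~\ref{volumes} is taken from \cite[Lemma~3.2]{GH2}.
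That paper also has the idea of turning centroid identities for overlapping tiles into a sum of squares, and uses it to pair almost opposite points.
We use it to find neighboring points instead.
We put weights on pairs of nearly adjacent tiles, and show that the weighted graph behaves like the edge graph of a cube.
This produces large families of almost parallel edges, and such families turn out to be rigid.

Since $N>2^{n-1}$, the set $S$ spans $\R^n$ affinely.
Write $\E_x$ for the average over $x\in S$, and choose coordinates in which
\begin{equation}\label{isotropic}
\E_x\,x=o,\qquad \E_x\,xx^T=I.
\end{equation}
Let $P=\conv S$ and $U=P-P$, and scale Lebesgue measure so that $\vol P=1$.
We use the parameters
\[ L=\log n,\quad r=\lceil\sqrt L\,\rceil,\quad s=2^{-r},\quad \lambda=\frac sn,\quad \mu=\frac{1-\lambda}{1+\lambda},\quad \eta=(\epsi_nL)^{1-1/r}.\]
Then $s\to0$ and $1/n\leq\epsi_nL\leq\eta$.
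Since $\log(\eta\sqrt n)\leq-\frac32\sqrt L+\log L+2$ and $\log s\geq-(\sqrt L+1)\log2$, we have
\begin{equation}\label{parameters}
\eta L^2\sqrt n=o(s)=o(\lambda n).
\end{equation}

\subsection{Packings}
For $t\in[0,1]$ let $P_t=(1-t)P-tP$, so that $P_t-P_t=U$ and $-P_t=P_{1-t}$.
We give a name to one of these bodies:
\[Q=P_{\lambda/(1+\lambda)}=\frac{P-\lambda P}{1+\lambda}.\]
As $f_{xy}\leq1$ on $U$, we have $x-y\notin\interior U$ for distinct $x,y\in S$.
Hence for each $t$ the translates $P_t+x$, $x\in S$, are non-overlapping, and so are the translates $P_t-x$.
The cones $T_x=\bigcup_{t>0}t(P-x)$ are also non-overlapping, because $f_{xy}\leq0$ on $T_x$ and $f_{xy}\geq0$ on $T_y$.

\begin{lemma}[\cite{GH2}]\label{volumes}
For all $t\in[0,1]$ we have $1\leq\vol P_t\leq1+O(\epsi_nL)$.
\end{lemma}
\begin{proof}
The lower bound is the Brunn--Minkowski inequality.
The sets $P_t+x$ lie in $P_t+P=2P_{t/2}$, so $(1-\epsi_n)\vol P_t\leq\vol P_{t/2}$.
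After $O(L)$ halvings we reach a value $t'\leq n^{-3}$.
Then $P_{t'}$ lies in a translate of $(1+nt')P$, which has volume at most $\exp(1/n)$.
\end{proof}

As $U=2P_{1/2}$, both of the uncovered sets
\[ E_+=2P\setminus(P+S),\qquad E_-=U\setminus(P-S)\]
have volume $O(\epsi_nL)N$.
We need to know that they are still small when counted with the multiplicity of slightly enlarged tiles.

\begin{lemma}\label{holes}
For either choice of sign, $\E_x\vol\bigl(E_\pm\cap(P+\lambda U\pm x)\bigr)=O(\eta)$.
\end{lemma}
\begin{proof}
Let $K$ be one of the bodies $P_\tau$, and let $t\geq0$.
Let $\nu_{K,t}(z)$ be the number of $x\in S$ with $z\in(1+t)K+x$.
We show by induction that for all such $K$ and $t$, and all integers $j\geq1$,
\begin{equation}\label{moments}
\int\nu_{K,t}^{\,j}\leq2N\exp\bigl((2^j-1)nt\bigr).
\end{equation}
The case $j=1$ holds because $\vol K\leq2$.
For the inductive step, note that $(1+t)K-tK=(1+2t)K'$, where $K'$ is again one of the $P_\tau$.
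If $q\in K$ and $(1+t)q+y\in(1+t)K+x$, then $q+y\in(1+2t)K'+x$.
Therefore
\begin{align*}
\int\nu_{K,t}^{\,j+1}&=(1+t)^n\sum_{y\in S}\int_K\nu_{K,t}\bigl((1+t)q+y\bigr)^j\,dq\\
&\leq\exp(nt)\sum_{y\in S}\int_{K+y}\nu_{K',2t}^{\,j}\leq\exp(nt)\int\nu_{K',2t}^{\,j},
\end{align*}
and \eqref{moments} follows.

Now $P+\lambda U=(1+2\lambda)K$ with $K=P_{\lambda/(1+2\lambda)}$.
Since $2^rn\lambda=1$, inequality \eqref{moments} gives $\int\nu_{K,2\lambda}^{\,r}=O(N)$.
By H\"older's inequality,
\[\int_{E_+}\nu_{K,2\lambda}\leq(\vol E_+)^{1-1/r}\,O(N)^{1/r}=O(\eta N).\]
For the other sign apply the same argument to $-E_-$ and $-K$.
\end{proof}

\begin{lemma}\label{tails}
There are absolute constants $C,c>0$ with the following property.
If $\abs{\theta}=1$ and $z$ is uniformly distributed on $P$, on $Q$ or on $S$, then $\Pr(\abs{\ipr{\theta}{z}}>t)\leq C\exp(-ct)$ for all $t\geq0$.
\end{lemma}
\begin{proof}
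Let $q\in P$ and $x\in S$ be independent and uniform, and let $\sigma^2$ be the mean of $\ipr{\theta}{q}^2$.
By Chebyshev's inequality and Borell's Lemma, $\ipr{\theta}{q}/\sigma$ has exponential tails with absolute constants.
The point $q+x$ is uniform on a subset of $2P$ of relative volume at least $1-\epsi_n$.
So the mean of $\ipr{\theta}{q+x}^2$ is $(4+o(1))\sigma^2$.
By \eqref{isotropic} it also equals $\sigma^2+1$, whence $\sigma=O(1)$.
This proves the assertion for $P$, and writing $x=(q+x)-q$ proves it for $S$.
Finally, $Q$ contains $P/(1+\lambda)$ as a subset of relative volume $1-o(1)$.
Hence a slab $\abs{\ipr{\theta}{z}}\leq O(1)$ contains three quarters of $Q$, and Borell's Lemma applies again.
\end{proof}

Taking $\theta=x/\abs{x}$ and using $N\leq2^n$, we see that $\abs{x}=O(n)$ for every $x\in S$.
Taking coordinate vectors for $\theta$, we see that $\abs{x}=O(L\sqrt n)$ for all but $n^{-3}N$ points of $S$.

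\begin{lemma}\label{transport}
Let $K$ be $P$ or $Q$, and let $v\in\R^n$.
Suppose that $\delta\geq0$ and the numbers $\omega_y$, $y\in S$, satisfy
\[0\leq\omega_y\leq\vol\bigl((P+v)\cap(K+y)\bigr),\qquad\sum_y\omega_y\geq1-\delta.\]
Then $\sum_y\omega_y\leq1$, and
\[\sum_y\omega_y(y-v)=\int_Pq\,dq-\int_Kq\,dq+O\bigl((\delta+\eta)L\bigr),\]
where the error is measured in the Euclidean norm.
\end{lemma}
\begin{proof}
Choose measurable sets $D_y\subseteq P\cap(K+y-v)$ of volume $\omega_y$.
They are disjoint up to null sets, and so are their translates $D'_y=D_y-y+v\subseteq K\cap(P-y+v)$.
Therefore $\sum_y\omega_y\leq1$ and
\[\sum_y\omega_y(y-v)=\int_{\bigcup D_y}q\,dq-\int_{\bigcup D_y'}q\,dq.\]
The sets $P\setminus\bigcup D_y$ and $K\setminus\bigcup D'_y$ have volume $O(\delta+\eta)$.
Let $\abs{\theta}=1$.
On each of these two sets, split the integral of $\abs{\ipr{\theta}{q}}$ at a large constant multiple of $L$.
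By Lemma~\ref{tails} the integral is $O((\delta+\eta)L+1/n)$.
\end{proof}

\subsection{A weighted graph}
For $x,y\in S$ define
\begin{align*}
A_{xy}&=P\cap\bigl(P+x-y+\lambda(P-x)\bigr),\\
A'_{xy}&=P\cap\bigl(P+x-y+\lambda(y-P)\bigr),\\
H_{xy}&=P\cap(P+x-y+\lambda U),
\end{align*}
and $C_{xy}=A_{xy}\cap A'_{xy}$.
Note that $A_{xy}\cup A'_{xy}\subseteq H_{xy}$ and $C_{xx}=P$.
We have
\begin{align}
A_{xy}+y&=(P+y)\cap\bigl((1+\lambda)P+(1-\lambda)x\bigr),\label{A}\\
A'_{xy}-x&=(P-x)\cap\bigl((1+\lambda)Q-(1-\lambda)y\bigr).\label{Aprime}
\end{align}
Put $\delta_x=(1+\lambda)^n-\sum_y\vol C_{xy}$.
By \eqref{A} we have $\delta_x\geq0$, and $C_{xx}=P$ gives $\delta_x\leq1$.

\begin{lemma}\label{deficit}
$\E_x\delta_x=O(\eta)$.
\end{lemma}
\begin{proof}
The set $(1+\lambda)P+(1-\lambda)x$ lies in $2P\cap(P+\lambda U+x)$.
The set $(1+\lambda)Q-(1-\lambda)y$ lies in $U\cap(P+\lambda U-y)$.
Both have volume at least $(1+\lambda)^n$.
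By \eqref{A}, \eqref{Aprime} and Lemma~\ref{holes}, each of the sums $\sum_{x,y}\vol A_{xy}$ and $\sum_{x,y}\vol A'_{xy}$ is thus at least $N((1+\lambda)^n-O(\eta))$.

On the other hand,
\[H_{xy}+y-2x=(P+y-2x)\cap(P-x+\lambda U)\subseteq T_x\cap(1+\lambda)U,\]
and for fixed $x$ these sets are non-overlapping.
Since the cones $T_x$ are non-overlapping as well, Lemma~\ref{volumes} gives
\[\sum_{x,y}\vol H_{xy}\leq(1+\lambda)^n\vol U\leq N\bigl((1+\lambda)^n+O(\eta)\bigr).\]
It remains to note that $\vol C_{xy}\geq\vol A_{xy}+\vol A'_{xy}-\vol H_{xy}$.
\end{proof}

Define
\[ G(x,y)=\vol\bigl((P+\mu x)\cap(Q+y)\bigr),\qquad k(x,y)=\min\{G(x,y),G(y,x)\}.\]
Divide \eqref{A} and \eqref{Aprime} by $1+\lambda$.
Since $(P+y)/(1+\lambda)\subseteq Q+y$, the first set is mapped into $(P+\mu x)\cap(Q+y)$.
Since $(P-x)/(1+\lambda)\subseteq P-x$, the second is mapped into $(P-x)\cap(Q-\mu y)$, which has volume $G(y,x)$.
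Hence
\begin{equation}\label{domination}
\vol C_{xy}\leq(1+\lambda)^nk(x,y).
\end{equation}
Our symmetric weights are
\[ w_{xy}=\frac{k(x,y)}{1-\mu}\quad(x\neq y),\qquad w_{xx}=0.\]
We also write
\[ v_{xy}=y-x,\qquad W=\E_x\sum_yw_{xy},\qquad M_x=\frac12\sum_yw_{xy}v_{xy}v_{xy}^T,\]
and define $\rho_x$ by
\begin{equation}\label{drift}
\sum_yw_{xy}v_{xy}=-x+\rho_x.
\end{equation}
The model to keep in mind is $S=\{-1,1\}^n$ with weight $1/2$ on each edge.
There $\rho_x=o$, $W=n/2$ and $M_x=I$.

\begin{proposition}\label{short}
Any two distinct points of $S$ satisfy $\abs{v_{xy}}\geq2$.
Moreover,
\begin{enumerate}
\item\label{s1} $\E_x\abs{\rho_x}=o(\sqrt n)$,
\item\label{s2} $W=(\frac12+o(1))n$ and $\E_x\sum_yw_{xy}(\abs{v_{xy}}^2-4)=o(n)$,
\item\label{s3} $\E_x\norm{M_x-I}_1=o(n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The values of $f_{xy}$ on $S$ lie in an interval of length $1$, and by \eqref{isotropic} their variance is $\abs{f_{xy}}^2$.
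So $\abs{f_{xy}}\leq1/2$, and hence $\abs{x-y}\geq2$.

\eqref{s1}.
By \eqref{domination} we have $\sum_yk(x,y)\geq1-\delta_x$.
Apply Lemma~\ref{transport} with $K=Q$, $v=\mu x$ and $\omega_y=k(x,y)$, and divide by $1-\mu=2\lambda/(1+\lambda)$.
As $\abs{x}=O(n)=O(1/\lambda)$, the result is
\[\rho_x=c_0+O\bigl((\delta_x+\eta)L/\lambda\bigr),\]
where the vector $c_0$ does not depend on $x$.
The symmetry of $w$ and \eqref{isotropic} give $\E_x\rho_x=o$, so $\abs{c_0}=O(\eta L/\lambda)$ by Lemma~\ref{deficit}.
Thus $\abs{\rho_x}=O((\delta_x+\eta)L/\lambda)$, and \eqref{s1} follows from \eqref{parameters}.

\eqref{s2}.
The bounds on $\abs{x}$ after Lemma~\ref{tails} give $\E_x(\delta_x+\eta)\abs{x}=O(\eta L\sqrt n)$.
By \eqref{parameters} it follows that $\E_x\abs{x}\abs{\rho_x}=o(n)$.
Using the symmetry of $w$ and \eqref{drift}, we obtain
\begin{equation}\label{energy}
\E_x\sum_yw_{xy}\abs{v_{xy}}^2=-2\,\E_x\Bigl\langle x,\sum_yw_{xy}v_{xy}\Bigr\rangle=2n+o(n).
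\end{equation}
On the other hand, \eqref{domination}, $\vol C_{xx}=1$ and Lemma~\ref{deficit} give
\[(1-\mu)W\geq1-(1+\lambda)^{-n}-O(\eta)=(1-o(1))s.\]
So $W\geq(\frac12-o(1))n$.
As all $\abs{v_{xy}}^2$ with $x\neq y$ are at least $4$, both assertions follow.

\eqref{s3}.
For $x,y,z\in S$ put
\[\omega_z(x,y)=\min\bigl\{\vol\bigl((P+x+\lambda(z-x))\cap(P+y)\bigr),\ \vol C_{xy}\bigr\}.\]
The body $P+x+\lambda(z-x)$ lies in $(1+\lambda)P+(1-\lambda)x$.
By \eqref{A}, the sets $C_{xy}+y$ cover all of the latter except for a set of volume $\delta_x$.
Hence $\sum_y\omega_z(x,y)\geq1-\delta_x$.
Lemma~\ref{transport} with $K=P$, together with $\lambda\abs{z-x}=O(1)$, gives
\[\sum_y\omega_z(x,y)v_{xy}=\lambda(z-x)+O\bigl((\delta_x+\eta)L\bigr).\]
Multiply on the right by $z^T$ and average over $z$.
Since $\E_z\abs{z}\leq\sqrt n$, we obtain
\begin{equation}\label{frame}
\E_x\Bigl\lVert\sum_yv_{xy}\bigl(\E_z\,\omega_z(x,y)z\bigr)^T-\lambda I\Bigr\rVert_1=O(\eta L\sqrt n)=o(\lambda n).
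\end{equation}
By \eqref{isotropic}, the length of $\E_z\,\omega_z(x,y)z$ is at most the standard deviation of $\omega_z(x,y)$ as a function of $z$, and so at most $\frac12\vol C_{xy}$.
For $y\neq x$, inequality \eqref{domination} therefore lets us write this vector as $\lambda w_{xy}g_{xy}$, with $\abs{g_{xy}}\leq\exp(s)=1+o(1)$.
Now \eqref{frame} becomes
\begin{equation}\label{frame2}
\E_x\Bigl\lVert\sum_yw_{xy}v_{xy}g_{xy}^T-I\Bigr\rVert_1=o(n).
\end{equation}
Taking traces gives $\E_x\sum_yw_{xy}\ipr{v_{xy}}{g_{xy}}=n+o(n)$.
With \eqref{s2} this yields
\[\E_x\sum_yw_{xy}\abs{\tfrac12v_{xy}-g_{xy}}^2\leq\tfrac n2-n+\tfrac n2+o(n)=o(n).\]
By \eqref{energy} and the Cauchy--Schwarz inequality,
\[\E_x\sum_yw_{xy}\abs{v_{xy}}\,\abs{\tfrac12v_{xy}-g_{xy}}=o(n).\]
So we may replace $g_{xy}$ by $\frac12v_{xy}$ in \eqref{frame2}, which proves \eqref{s3}.
\end{proof}

\subsection{Almost parallel pairs}
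We next show that the weighted graph has many directions in which it contains an almost perfect matching.

\begin{proposition}\label{directions}
There is a random vector $\theta$, whose second moment matrix has operator norm at most $(1+o(1))/n$, such that with probability $1-o(1)$ the following holds.
We have $\abs{\theta}=1+o(1)$, and all but $o(N)$ points of $S$ can be arranged in disjoint pairs $(a,b)$ with $\abs{a-b-2\theta}=o(1)$.
\end{proposition}
\begin{proof}
Let $M=\E_xM_x$, and let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $M$ with eigenvalue at most $1+\gamma$.
Call a pair $(x,y)$ \emph{long} if $\abs{v_{xy}}>2+\gamma$.
We have
\[\tr\bigl((I-\Pi)M\bigr)\leq(1+1/\gamma)\norm{M-I}_1,\]
and long pairs satisfy $\abs{v_{xy}}^2\leq(1+1/\gamma)(\abs{v_{xy}}^2-4)$.
By Proposition~\ref{short} we can therefore let $\gamma\to0$ so slowly that
\begin{equation}\label{long}
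\tr\bigl((I-\Pi)M\bigr)=o(n),\qquad \E_x\sum_{y:\,(x,y)\text{ long}}w_{xy}\abs{v_{xy}}^2=o(n).
\end{equation}
Pick $(x_0,y_0)$ with probability $w_{x_0y_0}/(NW)$, and put $v_0=x_0-y_0$ and $\theta=\frac12\Pi v_0$.
The second moment matrix of $\theta$ is $\Pi M\Pi/(2W)$, which has the required norm.
Write $t_x=\ipr{\theta}{x}$.
We claim that each of the following five quantities tends to $0$ in probability:
\begin{gather}
\bigl|\abs{\theta}-1\bigr|,\qquad\E_x\bigl|\abs{t_x}-1\bigr|,\label{good1}\\
\E_x\abs{\ipr{\theta}{\rho_x}},\qquad \E_x\abs{\ipr{\theta}{(M_x-I)\theta}},\qquad\E_x\sum_{y:\,(x,y)\text{ long}}w_{xy}(t_y-t_x)^2.\label{good2}
\end{gather}

By the bound on the second moments of $\theta$, the expectations of the three quantities in \eqref{good2} are $o(1)$.
This uses Proposition~\ref{short}\eqref{s1}, Proposition~\ref{short}\eqref{s3} and \eqref{long}, respectively.

For \eqref{good1}, note that $\abs{v_0}\to2$ in probability by Proposition~\ref{short}\eqref{s2}, and $\abs{\theta-\frac12v_0}\to0$ in probability by \eqref{long}.
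Let $h=2f_{x_0y_0}$.
Then $\abs{h}\leq1$ and $\ipr{h}{v_0}=2$, so $\abs{h-\frac12v_0}^2\leq\frac14\abs{v_0}^2-1$.
Hence $\abs{h}\to1$ and $\abs{h-\theta}\to0$ in probability.
The values $\ipr{h}{x}$ lie in an interval $[\alpha-1,\alpha+1]$, and $\E_x(\ipr{h}{x}-\alpha)^2=\abs{h}^2+\alpha^2$.
It follows that $\alpha^2$ and $\E_x(1-\abs{\ipr{h}{x}-\alpha})$ are both at most $1-\abs{h}^2$.
Since $\E_x\abs{\ipr{h-\theta}{x}}\leq\abs{h-\theta}$, the claim follows.

Thus with probability $1-o(1)$ all five quantities are $o(1)$.
Fix such a $\theta$.
Choose $\beta=o(1)$ so that all but $o(N)$ points $x$ satisfy $\bigl|\abs{t_x}-1\bigr|\leq\beta$, and call these points \emph{regular}.
Define the \emph{energy} of a set of ordered pairs $(x,y)$ as the sum of $w_{xy}(t_y-t_x)^2/N$ over the set.
Since $\sum_yw_{xy}(t_y-t_x)^2=2\ipr{\theta}{M_x\theta}$, we have
\begin{equation}\label{local}
\E_x\Bigl|\sum_yw_{xy}(t_y-t_x)^2-2\Bigr|=o(1).
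\end{equation}
So the total energy is $2+o(1)$, and the pairs with an irregular first point have energy $o(1)$.
By symmetry, so do the pairs with an irregular second point.

Let $\fhi(t)=-\pi^{-1}\sin\pi t$.
Then $\fhi(\pm1)=0$, $\fhi'(\pm1)=1$ and $\abs{\fhi'}\leq1$.
By the symmetry of $w$ and \eqref{drift},
\[\E_x\sum_yw_{xy}(t_y-t_x)\bigl(\fhi(t_y)-\fhi(t_x)\bigr)=2\,\E_x\,\fhi(t_x)\bigl(t_x-\ipr{\theta}{\rho_x}\bigr)=o(1),\]
where we used $\abs{t\fhi(t)}\leq2\bigl|\abs{t}-1\bigr|$.
On the left, pairs with an irregular point contribute $o(1)$.
So do regular pairs with $t_xt_y<0$, since for them $\abs{\fhi(t_y)-\fhi(t_x)}\leq2\beta=o(\abs{t_y-t_x})$.
Regular pairs with $t_xt_y>0$ contribute at least half their energy, so that energy is $o(1)$.

Consequently all but $o(1)$ of the energy is carried by pairs that are not long and consist of two regular points with $t_xt_y<0$.
By \eqref{local}, all but $o(N)$ points belong to such a pair.
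Write the pair as $(a,b)$ with $t_a>0$.
Then
\[\abs{a-b-2\theta}^2\leq(2+\gamma)^2-8(1-\beta)+4\abs{\theta}^2=o(1).\]
These pairs are disjoint, because distinct points of $S$ are at distance at least~$2$.
\end{proof}

\subsection{Rigidity}
The last step turns approximate information into exact information.
A related argument for acute sets, with almost equal midpoints in place of almost equal differences, appears in \cite[Lemma~2.1]{GH2}.

\begin{proposition}\label{exact}
Suppose that all but $o(N)$ points of $S$ are arranged in disjoint pairs $p=(a,b)$, whose differences $v_p=a-b$ are within $o(1)$ of each other.
Let $S_+$ be the set of first points and $S_-$ the set of second points.
Then the functionals $f_p=f_{ab}$ are all equal, and this functional is maximal at every point of $S_+$ and minimal at every point of $S_-$.
\end{proposition}
\begin{proof}
Let $S'=S_+\cup S_-$.
We first show that there is an absolute constant $\kappa>0$ such that
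\begin{equation}\label{spread}
\frac1{\abs{S'}}\sum_{z\in S'}\abs{\ipr{g}{z}-c}\geq\kappa\abs{g}\qquad\text{for all }g\in\R^n,\ c\in\R.
\end{equation}
We may assume that $\abs{g}=1$.
On $S$ the function $\ipr{g}{z}-c$ has second moment $1+c^2$, and by Lemma~\ref{tails} its fourth moment is $O((1+c^2)^2)$.
By the Paley--Zygmund inequality, its absolute value is at least $1/2$ on a fixed positive fraction of $S$.
Removing $o(N)$ points does not change this, so \eqref{spread} holds.

Write $\E_p$ for the average over the pairs, and put $\bar f=\E_pf_p$ and $\bar v=\E_pv_p$.
For $p=(a,b)$ let
\[\sigma_p=\ipr{f_p}{v_p-\bar v}=\E_{p'}\bigl(\ipr{f_p}{a-a'}+\ipr{f_p}{b'-b}\bigr),\]
where $p'=(a',b')$.
All terms on the right are nonnegative.
If $\chi$ is the indicator function of $S_+$, then $\ipr{f_p}{a-b}=1$ gives
\begin{equation}\label{slack}
\frac1{\abs{S'}}\sum_{z\in S'}\abs{\ipr{f_p}{z-b}-\chi(z)}=\frac{\sigma_p}2.
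\end{equation}
Apply this to two pairs $p$ and $p'$.
By the triangle inequality and \eqref{spread}, $\kappa\abs{f_p-f_{p'}}\leq(\sigma_p+\sigma_{p'})/2$.
Averaging over both pairs, we find
\[\kappa\,\E_p\abs{f_p-\bar f}\leq\E_p\sigma_p=\E_p\ipr{f_p-\bar f}{v_p-\bar v}\leq o(1)\,\E_p\abs{f_p-\bar f}.\]
For large $n$ this forces $f_p=\bar f$ and $\sigma_p=0$ for all $p$.
The remaining assertion follows from \eqref{slack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $\theta$ be the random vector of Proposition~\ref{directions}.
With probability $1-o(1)$, Proposition~\ref{exact} assigns to it a functional $f(\theta)$, equal to some $f_{ab}$, whose maximum and minimum are each attained at $(\frac12-o(1))N$ points.
Since $\abs{f(\theta)}\leq1/2$ and $\ipr{f(\theta)}{a-b}=1$, we have $\ipr{2f(\theta)}{\theta}=1+o(1)$.
So for each functional $f$ that occurs, the probability that $f(\theta)=\pm f$ is at most $1+o(1)$ times the mean of $\ipr{2f}{\theta}^2$.
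This is at most $(1+o(1))/n$.
Hence at least $(1-o(1))n$ different pairs $\pm f$ occur.
They are non-parallel, since each $f$ maps $P$ onto an interval of length $1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm2} and \ref{thm3}}\label{lastsection}
\begin{proof}[Proof of Theorem~\ref{thm3}]
For distinct $x,y\in S$ choose a functional $f_{xy}$ that is at most $1$ on $B$ and equals $1$ at $x-y$.
Since $S-S\subseteq B$, it is maximal on $S$ at $x$ and minimal at $y$.
Let $f$ be one of the functionals given by Theorem~\ref{rigid}, and let $S_+$ and $S_-$ be the sets of its maximum and minimum points in $S$.
Then $S_+-S_-$ lies in the face $F=\{z\in B:\ipr{f}{z}=1\}$.
For large $n$ the antipodal set $S_+$ has more than $2^{n-2}$ points.
Its affine dimension is therefore $n-1$, and $F$ is a facet.
Non-parallel functionals give different pairs $\pm F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
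Suppose that $S$ is equilateral at distance $1$, with $N\geq(1-\epsi_n)2^n$ points.
By Theorem~\ref{thm3} the unit ball has a facet, so the norm is not strictly convex.
Now take three of the pairs $\pm F$ in that theorem.
For each of them, at least $(\frac14-o(1))N^2$ unordered pairs $\{x,y\}\subset S$ have $x-y\in F\cup(-F)$.
There are fewer than $N^2/2$ unordered pairs altogether, so some difference $x-y$ lies in two distinct facets of $B$.
The norm is not differentiable at that point.
\end{proof}

\end{document}
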